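\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[linesnumbered,ruled]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{invariant}{Invariant}
\newtheorem{remark}{Remark}
\newtheorem{fact}{Fact}
\newtheorem{datastructure}{Data Structure}

\newcommand{\Pre}{\mathit{Pre}}
\newcommand{\lo}{\mathit{lo}}
\newcommand{\hi}{\mathit{hi}}
\newcommand{\dist}{\mathit{dist}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Od}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\para}[1]{\smallskip\noindent\emph{#1}}

\title{Polynomial-Time Symbolic Algorithms for Games\\ with an Optimal Number of One-Step Operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Parity games and fixed points of max-norm nonexpansive maps were recently shown to be solvable in polynomial time. For $n$ states, the algorithm evaluates the one-step operator $O(n^{60})$ times per bit of accuracy, and a refinement needs $O(n^{38.5})$ evaluations. For symbolic algorithms these evaluations are the main resource. We show that far fewer suffice in polynomial time.
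(1)~Let $F$ be a black-box nonexpansive map on $[0,1]^n$ in which each output depends on a bounded number of unknown inputs. We find an $\eps$-fixed point in polynomial time with $O(n\log(n/\eps))$ evaluations of $F$. For $\log(1/\eps)\ge Cn\log n$, where $C$ is a constant, this is optimal among deterministic algorithms of any running time. For turn-based games with arbitrarily many actions of bounded support, $O(n^2\log(n/\eps))$ evaluations suffice in polynomial time.
(2)~In the set-based model, we solve parity games with $n$ bisimulation classes in polynomial time with $3n-2$ predecessor operations and $O(\log n)$ sets, and show that $n-2$ operations are necessary.
We do not improve the running time for explicitly given games.
\end{abstract}

\section{Introduction}

This work determines how often a polynomial-time algorithm for games must apply the one-step operator, in two symbolic models.

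\para{Parity games and fixed points.}
Parity games are the algorithmic core of $\mu$-calculus model checking and of reactive synthesis~\cite{EJ91}. They reduce to discounted games. The values of discounted games, including stochastic and concurrent ones~\cite{Shapley53}, form the fixed point of a Bellman operator that contracts the maximum norm. In all these problems a simple operator describes one step of the game, and the difficulty is to find the right fixed point.

\para{Models of computation.}
A symbolic algorithm never sees the transitions and can only apply the one-step operator. In the \emph{set-based} model this is the predecessor operation on sets of vertices, and sets can also be combined by Boolean operations~\cite{HMR05,CDHS}. In the \emph{value-based} model it is the Bellman operator, which maps one vector of values to another. This is the kind of access used by value iteration on algebraic decision diagrams~\cite{Bahar97}, and it is the query model for contractions~\cite{CLY24}.

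\para{Symbolic resources.}
In both models we count one-step operations, and we also account for the ordinary computation between them, which we call time. In the set-based model we further count basic set operations and the \emph{symbolic space}, the number of sets held at once.

\para{Previous results.}
Let $n$ be the number of states, $d$ the number of priorities, and $\eps=2^{-L}$ the accuracy.
\begin{itemize}
\item \emph{Value-based algorithms.} Chen, Li and Yannakakis~\cite{CLY24} need at most $O(n^2L)$ operations, but exponential time. Subexponential~\cite{FH26} and quasipolynomial~\cite{SF26} algorithms followed. OpenAI~\cite{OpenAI26} then obtained polynomial time; see Fearnley's exposition~\cite{Fearnley26}. That algorithm uses $O(n^{60}(L+\log n))$ operations, and Comin~\cite{Comin26} lowers the exponent to $38.5$. Using work of Hajiaghayi and Mittal, Comin also solves explicit parity games with $m$ edges in $O(m+n^{40}(d+1))$ arithmetic operations.
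\item \emph{Set-based algorithms.} After the quasipolynomial algorithm of Calude et al.~\cite{Calude17}, Chatterjee, Dvo\v{r}\'ak, Henzinger and Svozil~\cite{CDHS} solved parity games with $n^{O(\log d)}$ symbolic operations and $O(d\log n)$ sets. Jurdzi\'nski, Morvan and Thejaswini~\cite{JMT} reduced the space to $O(\log d)$ sets. Jha and Chalasani~\cite{JC26} evaluate black-box nested fixpoints with $O(n^2\log(nd))$ queries in exponential time. They also observe that $2n+2$ queries reveal a game graph if the algorithm can name single vertices, which the model of~\cite{CDHS} does not provide.
\end{itemize}

\para{Open questions.}
\begin{itemize}
\item \emph{Question 1.} Can one algorithm combine polynomial time with a near-optimal number of one-step operations?
\item \emph{Question 2.} Which lower bounds hold for symbolic algorithms for parity games? This was asked in~\cite{CDHS}.
\end{itemize}

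\begin{table}[t]
\centering
\caption{Symbolic algorithms. Here $L'=L+\log n$, and the branching $\Delta$ is fixed.}\label{tab}
\smallskip
\begin{tabular}{@{}llll@{}}
\toprule
reference & value-based: class of maps & one-step operations & time\\
\midrule
\cite{CLY24} & all & $O(n^2L)$ & exponential\\
\cite{OpenAI26,Fearnley26} & all & $O(n^{60}L')$ & polynomial\\
\cite{Comin26} & all & $O(n^{38.5}L')$ & polynomial\\
Thm.~\ref{thm:main} & branching $\Delta$ & $O(nL')$ & polynomial\\
Thm.~\ref{thm:turn} & turn-based, branching $\Delta$ & $O(n^2L')$ & polynomial\\
Thm.~\ref{thm:lower} & branching $3$, large $L$ & $\Omega(nL)$ & any\\
\midrule
reference & set-based: symbolic space & one-step operations & time\\
\midrule
\cite{CDHS} & $O(d\log n)$ & $n^{O(\log d)}$ & quasipolynomial\\
\cite{JMT} & $O(\log d)$ & quasipolynomial & quasipolynomial\\
Thm.~\ref{thm:set} & $O(\log n)$ & $3n-2$ & polynomial\\
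Prop.~\ref{prop:setlower} & any & at least $n-2$ & any\\
\bottomrule
\end{tabular}
\end{table}

\para{Our contributions.}
Table~\ref{tab} compares our bounds with earlier ones.
\begin{itemize}
\item First, we answer Question~1 for systems of \emph{bounded branching}, where each state has boundedly many successors. The successors are unknown, and the local operators are arbitrary nonexpansive functions. We use $O(n(L+\log n))$ one-step operations and polynomial time (Theorem~\ref{thm:main}), and prove a matching lower bound for large $L$ (Theorem~\ref{thm:lower}). The idea is never to run OpenAI's algorithm on the input. We run it on a \emph{surrogate} contraction built from earlier answers, and evaluate the true operator once, at the surrogate's fixed point.
\item Second, we extend the method to turn-based operators in which only the individual actions have bounded branching. This class contains the discounted games obtained from parity games on arbitrary graphs. It needs $O(n^2(L+\log n))$ operations (Theorem~\ref{thm:turn}).
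\item Third, we answer Question~2 for one-step operations. Their number in the model of~\cite{CDHS} is $\Theta(n)$, and this is achieved with $O(\log n)$ sets in polynomial time (Theorem~\ref{thm:set}).
\end{itemize}

\para{What remains open.}
The main problem in the area is now to solve parity games in time of small polynomial degree. We fall short of this: our algorithms call the known polynomial-time solvers and are no faster than them. Question~1 also stays open for black-box maps of unbounded branching.

\para{Other related works.}
Choosing a query that balances the remaining hypotheses is the idea of~\cite{CLY24}. Multiplicative weights~\cite{LW94} on hypotheses about a few coordinates are central to~\cite{OpenAI26}. There all hypotheses share one market and even a correct one can lose weight, which is repaired by a recursion. We give each vertex its own weights and its own balance condition, so that a correct hypothesis never loses. The reweighting in Section~\ref{sec:turn} follows Clarkson~\cite{Clarkson95}. Section~\ref{sec:set} combines known tools: symbolic computation of quotients~\cite{HMR05}, the partition refinement of Paige and Tarjan~\cite{PT87}, and reconstruction of the graph as in~\cite{JC26}. Lower bounds for symbolic graph algorithms appear in~\cite{CDHL18}.

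\section{Preliminaries}

\subsection{Basic Definitions}

\para{Parity games.}
A parity game consists of a directed graph without sinks, a partition $V=V_\E\cup V_\Od$ of its vertices between players $\E$ and $\Od$, and a partition $V=V_0\cup\dots\cup V_{d-1}$ by priority. The owner of the current vertex chooses the next edge. Player $\E$ wins if the largest priority that recurs forever is even. From each vertex one player has a memoryless winning strategy~\cite{EJ91}. The task is to compute the two winning sets.

\para{Nonexpansive maps.}
We write $\|\cdot\|$ for the maximum norm. A map is \emph{$\lambda$-Lipschitz} if it multiplies distances by at most $\lambda$. It is \emph{nonexpansive} for $\lambda=1$ and a \emph{$\lambda$-contraction} for $\lambda<1$. Let $|V|=n$ and $F\colon[0,1]^V\to[0,1]^V$. An \emph{$\eps$-fixed point} is an $x$ with $\|F(x)-x\|\le\eps$. If $F$ is a $\beta$-contraction, such an $x$ is within $\eps/(1-\beta)$ of the fixed point. Throughout, $\eps=2^{-L}$ for an integer $L\ge1$.

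\para{Branching.}
A nonexpansive $F$ has \emph{branching $\Delta$} if each component $F_v$ depends on at most $\Delta$ coordinates. An example is the Bellman operator of a concurrent stochastic game in which each state has at most $\Delta$ successors.

We call $F$ \emph{turn-based with branching $\Delta$} if there is a known partition $V=V_{\min}\cup V_{\max}$ with the following property. For $v\in V_{\min}$ the component $F_v$ is the infimum, and for $v\in V_{\max}$ the supremum, of a family of $1$-Lipschitz functions that each depend on at most $\Delta$ coordinates. The families may be infinite.

\subsection{Symbolic Models of Computation}

\para{Value-based model.}
The algorithm knows $n$, $\Delta$ and $L$. A one-step operation takes a vector $x$ and returns $F(x)$. Our algorithms use the answer only by comparing its entries with rational numbers of polynomial length. Our lower bound allows exact real queries and answers.

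\para{Set-based model.}
We use the model of~\cite{CDHS}. The algorithm is given the sets $V_\E,V_\Od,V_0,\dots,V_{d-1}$ and an ordinary RAM. Its basic operations are $\cup,\cap,\setminus,\subseteq,=$. Its one-step operation is
\[
\Pre(S)=\{v\in V\mid v\text{ has a successor in }S\}.
\]
It cannot pick a vertex from a set.

\subsection{Results Used}

\begin{fact}[{\cite{OpenAI26}, \cite[Theorem 4.1]{Fearnley26}}]\label{fact:solver}
Given query access to a $\lambda$-contraction of $[0,1]^n$, a deterministic algorithm finds a $\delta$-fixed point with a number of queries and bit operations polynomial in $n$, $\log(1/\delta)$ and $\log(1/(1-\lambda))$.
\end{fact}

\begin{fact}[\cite{OpenAI26,Comin26}]\label{fact:parity}
The winning sets of an explicit parity game can be computed in deterministic polynomial time.
\end{fact}

\begin{fact}[\cite{Barvinok94}]\label{fact:count}
In any fixed dimension, the integer points of a rational polytope given by inequalities can be counted in polynomial time.
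\end{fact}

Facts~\ref{fact:solver} and~\ref{fact:parity} come from recent preprints. We use them only for running times. Our bounds on symbolic operations and space do not depend on them.

\section{Value-Based Black Box Algorithm for Bounded Branching}\label{sec:main}

\para{Key Idea.}
A hypothesis for a vertex $v$ guesses the successors of $v$ and the values of $v$ and its successors at the fixed point. For any input it predicts an interval for the output at $v$. The weighted medians of the interval endpoints form a contraction that we can evaluate without touching $F$. At its fixed point, one evaluation of $F$ lets every vertex update its weights without increasing their sum. A correct hypothesis never loses weight, and at the vertex with the largest error its weight doubles.

\para{Normalization.}
Put
\[
\gamma=\eps/2,\qquad \lambda=1-\gamma,\qquad g=\eps^2/64 .
\]
The map $\lambda F$ is a $\lambda$-contraction of $[0,1]^V$. Let $y$ be its fixed point.

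\para{Hypotheses.}
Let $\Gamma=\{0,g,2g,\dots,1\}$ and $H=V^\Delta\times\Gamma^\Delta\times\Gamma$. For $h=(S,p,b)\in H$ and $x\in[0,1]^V$ define
\[
\dist_h(x)=\max_{1\le j\le\Delta}|x_{S_j}-p_j|,\qquad
\begin{aligned}
\lo_h(x)&=b-\lambda\,\dist_h(x)-3g,\\
\hi_h(x)&=b+\lambda\,\dist_h(x)+3g .
\end{aligned}
\]
Both endpoints are $\lambda$-Lipschitz in $x$, and $\log|H|=O(\Delta(L+\log n))$.

Each vertex $v$ has a nonnegative integer weight $w_v(h)$ for each $h\in H$, with sum $W_v$. We write $w_v[P]$ for the total weight of the hypotheses that satisfy a condition $P$.

\para{The Surrogate.}
Let $M_v(x)$ be the smallest $c$ such that
\begin{equation}\label{eq:median}
w_v[\lo_h(x)\le c]+w_v[\hi_h(x)\le c]\ \ge\ W_v .
\end{equation}
Let $G_v(x)$ be the point of $[0,1]$ closest to $M_v(x)$. If finitely many numbers each move by at most $\eta$, then so does each of their weighted order statistics. Hence $G$ is a $\lambda$-contraction of $[0,1]^V$. We will use that
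\begin{equation}\label{eq:clamp}
G_v(x)<z\le1\ \Rightarrow\ M_v(x)<z,
\qquad
0\le z<G_v(x)\ \Rightarrow\ z<M_v(x).
\end{equation}

\begin{algorithm}[ht]
\caption{Surrogate Algorithm for Bounded Branching}\label{alg:main}
$w_v(h)\gets1$ for all $v\in V$ and $h\in H$\;
\While{true}{
 find $x\in[0,1]^V$ with entries multiples of $g/4$ and $\|G(x)-x\|\le g$\;\label{line:solve}
 evaluate $F(x)$ and set $f\gets\lambda F(x)$\;
 \lIf{$\|F(x)-x\|\le\eps$}{\Return $x$}\label{line:stop}
 \For{$v\in V$}{
  $c\gets M_v(x)$\;
  \lIf{$f_v>c$}{set $w_v(h)\gets 0$ if $\hi_h(x)\le c$, and double $w_v(h)$ if $\lo_h(x)>c$}
  \lIf{$f_v<c$}{set $w_v(h)\gets 0$ if $\lo_h(x)\ge c$, and double $w_v(h)$ if $\hi_h(x)<c$}
 }
}
\end{algorithm}

\para{Algorithm Description.}
Algorithm~\ref{alg:main} makes one one-step operation per iteration. Line~\ref{line:solve} involves only the surrogate. It applies Fact~\ref{fact:solver} with $\delta=g/2$ and rounds the result down to multiples of $g/4$, which increases the residual by at most $g/2$. The weights are stored implicitly, as explained in Proposition~\ref{prop:time}.

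\subsection{Correctness}

Call $(S,p,b)$ \emph{accurate for $v$} if $b$ is $y_v$ and each $p_j$ is $y_{S_j}$, all rounded down to $\Gamma$. An accurate $h$ has $\dist_h(x)\le\|x-y\|+g$, and therefore
\begin{equation}\label{eq:tight}
\lo_h(x)\ge y_v-\lambda\|x-y\|-5g,\qquad
\hi_h(x)\le y_v+\lambda\|x-y\|+5g .
\end{equation}
Let $h_v$ be an accurate hypothesis for $v$ whose tuple $S$ contains all coordinates on which $F_v$ depends.

\begin{lemma}\label{lem:true}
For all $v$ and $x$ we have $\lo_{h_v}(x)\le\lambda F_v(x)\le\hi_{h_v}(x)$.
\end{lemma}
\begin{proof}
Replacing the coordinates of $x$ outside $S$ by those of $y$ does not change $F_v(x)$. Thus
\[
|\lambda F_v(x)-y_v|\le\lambda\max_j|x_{S_j}-y_{S_j}|\le\lambda\,\dist_{h_v}(x)+g .
\]
Moreover $|y_v-b|\le g$.
\end{proof}

\begin{invariant}\label{inv:weights}
For every $v$, the weight $w_v(h_v)$ never decreases, and $W_v$ never increases.
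\end{invariant}

\begin{lemma}
Invariant~\ref{inv:weights} holds. In particular $W_v>0$, so $M_v$ is always defined.
\end{lemma}
\begin{proof}
Let $c=M_v(x)$. From \eqref{eq:median} and the minimality of $c$ we obtain
\[
w_v[\lo_h(x)>c]\le w_v[\hi_h(x)\le c],
\qquad
w_v[\hi_h(x)<c]\le w_v[\lo_h(x)\ge c].
\]
So in either update the weight added is at most the weight removed. If $f_v>c$, then $\hi_{h_v}(x)\ge f_v>c$ by Lemma~\ref{lem:true}, and $h_v$ is not removed. The case $f_v<c$ is symmetric.
\end{proof}

The next lemma is the source of progress. It uses only that $x$ is nearly fixed by $G$.

\begin{lemma}\label{lem:extreme}
Suppose $\|G(x)-x\|\le g$ and $\|F(x)-x\|>\eps$. Let $v$ maximize $|x_v-y_v|$, and let $h$ be accurate for $v$. Then one of the following holds:
\begin{enumerate}
\item[(a)] both $\lo_h(x)$ and $\lambda F_v(x)$ are larger than $G_v(x)$;
\item[(b)] both $\hi_h(x)$ and $\lambda F_v(x)$ are smaller than $G_v(x)$.
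\end{enumerate}
\end{lemma}
\begin{proof}
Put $r=\|x-y\|$. We have
\[
\eps<\|F(x)-\lambda F(x)\|+\|\lambda F(x)-y\|+\|y-x\|\le\gamma+2r .
\]
Hence $r>\eps/4$ and $\gamma r>8g$. Suppose $y_v=x_v+r$. By \eqref{eq:tight},
\[
\lo_h(x)\ge x_v+\gamma r-5g>x_v+g\ge G_v(x).
\]
Likewise $\lambda F_v(x)\ge y_v-\lambda r=x_v+\gamma r>G_v(x)$. This is (a). If $y_v=x_v-r$, the symmetric argument gives (b).
\end{proof}

\begin{proposition}[Correctness]\label{prop:correct}
Algorithm~\ref{alg:main} returns an $\eps$-fixed point after at most $n\log_2|H|+1$ iterations.
\end{proposition}
\begin{proof}
Consider an iteration that does not return, and apply Lemma~\ref{lem:extreme} with $h=h_v$. In case (a), Lemma~\ref{lem:true} gives $G_v(x)<\lo_{h_v}(x)\le f_v\le1$. By \eqref{eq:clamp} we get $M_v(x)<\lo_{h_v}(x)\le f_v$, so $w_v(h_v)$ is doubled. Case (b) is symmetric.

By Invariant~\ref{inv:weights}, the sum $\sum_v\log_2w_v(h_v)$ therefore grows by at least one in each such iteration. It starts at $0$. It never exceeds $n\log_2|H|$, because $w_v(h_v)\le W_v\le|H|$.
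\end{proof}

\subsection{Symbolic Resources}

Proposition~\ref{prop:correct} bounds the number of one-step operations. The set $H$ is exponentially large in $L$, so the time bound needs an argument.

\begin{proposition}\label{prop:time}
For fixed $\Delta$, Algorithm~\ref{alg:main} can be implemented in time polynomial in $n$ and $L$.
\end{proposition}
\begin{proof}
For each past iteration we store $x$, the numbers $M_v(x)$, and the update applied at each vertex. The entries of $x$ are multiples of $g/4$, and each $M_v(x)$ is a multiple of $\gamma g/4$. So all stored numbers have $O(L)$ bits. By Fact~\ref{fact:solver}, it suffices to evaluate $M_v$ at a rational point $x$ in polynomial time.

We first compute $w_v[\lo_h(x)\le c]$ and $w_v[\hi_h(x)\le c]$ for a rational $c$. Fix one of the $n^\Delta$ tuples $S$, and identify $(p,b)$ with the integer point $(p,b)/g$ in dimension $\Delta+1$. Each of the conditions $\lo_h>c$, $\lo_h\ge c$, $\hi_h\le c$, $\hi_h<c$, at any given point, is a conjunction of $2\Delta$ linear inequalities in $(p,b)$.

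After $t$ iterations, the weight and the two conditions to be counted are therefore constant on each face of an arrangement of $O(\Delta(t+1))$ hyperplanes. In fixed dimension there are polynomially many faces, and they can be listed by inserting the hyperplanes one at a time and testing feasibility by linear programming. After clearing denominators, strict inequalities on integer points can be written as non-strict ones. We count the hypotheses in each face by Fact~\ref{fact:count} and multiply by their common weight, which is at most $2^t$.

Finally, let $D$ be a common denominator of the entries of $x$. All endpoints $\lo_h(x)$ and $\hi_h(x)$ are multiples of $\gamma g/D$ in $[-2,3]$. Binary search on $c$ in \eqref{eq:median} thus finds $M_v(x)$ exactly.
\end{proof}

Propositions~\ref{prop:correct} and~\ref{prop:time} give our main result.

\begin{theorem}\label{thm:main}
Let $F\colon[0,1]^n\to[0,1]^n$ be a nonexpansive map with branching $\Delta$. A deterministic algorithm finds a $2^{-L}$-fixed point with $O(\Delta n(L+\log n))$ one-step operations. For fixed $\Delta$ it runs in time polynomial in $n$ and $L$.
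\end{theorem}

\section{Turn-Based Games with Many Actions}\label{sec:turn}

Now let $F$ be turn-based with branching $\Delta$. A component may depend on all $n$ coordinates.

\para{Key Idea.}
A hypothesis now describes one nearly optimal action, so it bounds the output on one side only. We replace the median by an extreme quantile. Either the answer refutes a noticeable fraction of some vertex's weight, or a correct hypothesis lies beyond the quantile and can be promoted cheaply.

\para{Hypotheses.}
For $v\in V_{\min}$, choose a function $\varphi$ in the family of $v$ with $\lambda\varphi(y)\le y_v+g$. It exists because $\lambda F_v(y)=y_v$. Let $h_v$ be an accurate hypothesis whose tuple contains the coordinates on which $\varphi$ depends. Then for all $x$,
\begin{equation}\label{eq:onesided}
\lambda F_v(x)\le\lambda\varphi(x)\le y_v+g+\lambda(\dist_{h_v}(x)+g)\le\hi_{h_v}(x).
\end{equation}
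Symmetrically, each $v\in V_{\max}$ has an accurate $h_v$ with $\lo_{h_v}(x)\le\lambda F_v(x)$ for all $x$.

\para{Algorithm Description.}
Put $\theta=1/(2n)$. We redefine
\[
M_v(x)=
\begin{cases}
\min\{c\mid w_v[\hi_h(x)\le c]\ge\theta W_v\}& v\in V_{\min},\\
\max\{c\mid w_v[\lo_h(x)\ge c]\ge\theta W_v\}& v\in V_{\max},
\end{cases}
\]
and obtain the contraction $G$ from $M$ as before. Each iteration starts with Lines~\ref{line:solve}--\ref{line:stop} of Algorithm~\ref{alg:main}. Call $v$ \emph{refuted} if $v\in V_{\min}$ and $f_v>M_v(x)$, or if $v\in V_{\max}$ and $f_v<M_v(x)$.
\begin{itemize}
\item If some vertices are refuted, update only these. For $v\in V_{\min}$ set $w_v(h)$ to zero whenever $\hi_h(x)\le M_v(x)$. For $v\in V_{\max}$ do so whenever $\lo_h(x)\ge M_v(x)$.
\item Otherwise update all vertices. For $v\in V_{\min}$ double $w_v(h)$ whenever $\hi_h(x)<M_v(x)$. For $v\in V_{\max}$ do so whenever $\lo_h(x)>M_v(x)$.
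\end{itemize}

\begin{proposition}\label{prop:turn}
The algorithm returns after at most $6n^2\ln|H|+1$ iterations.
\end{proposition}
\begin{proof}
By \eqref{eq:onesided} and its dual, no $h_v$ is ever set to zero. The potential
\[
\Psi=\sum_v\ln\frac{w_v(h_v)}{W_v}
\]
starts at $-n\ln|H|$ and is at most $0$. We show that each iteration that does not return increases it by at least $1/(6n)$.

If a vertex is refuted, it loses at least a fraction $\theta$ of its total weight. So $\Psi$ increases by at least $-\ln(1-\theta)\ge\theta$.

Suppose no vertex is refuted. Then each $W_v$ grows by a factor of at most $1+\theta$, which lowers $\Psi$ by at most $n\theta=1/2$ in total. Take $v$ as in Lemma~\ref{lem:extreme}, with $h=h_v$. By symmetry assume $v\in V_{\min}$. In case (a), \eqref{eq:clamp} would give $f_v>M_v(x)$, and $v$ would be refuted. So case (b) holds. Then $0\le f_v\le\hi_{h_v}(x)<G_v(x)$, and \eqref{eq:clamp} gives $\hi_{h_v}(x)<M_v(x)$. Hence $w_v(h_v)$ is doubled, and $\Psi$ increases by at least $\ln2-1/2>1/6$.
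\end{proof}

The updates use the same four kinds of conditions as before, so the proof of Proposition~\ref{prop:time} applies unchanged.

\begin{theorem}\label{thm:turn}
Let $F\colon[0,1]^n\to[0,1]^n$ be turn-based with branching $\Delta$. A deterministic algorithm finds a $2^{-L}$-fixed point with $O(\Delta n^2(L+\log n))$ one-step operations. For fixed $\Delta$ it runs in time polynomial in $n$ and $L$, whatever the number of actions.
\end{theorem}

\begin{remark}
A parity game reduces to a discounted game on the same graph for which accuracy $L=O(d\log n)$ suffices~\cite[Sections 3.2--3.4]{Comin26}. Its Bellman operator is turn-based with branching $1$. Theorem~\ref{thm:turn} thus uses $O(n^2d\log n)$ evaluations of that operator, and Theorem~\ref{thm:main} uses $O(nd\log n)$ on graphs of bounded out-degree.
\end{remark}

\section{A Lower Bound for Bounded Branching}

With bounded branching, one operation gives local information about every vertex. One might hope that all vertices can then be learned in parallel. We show that this is impossible.

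\para{Key Idea.}
We build $\lfloor n/2\rfloor$ stages of decreasing size. Each stage hides a \emph{key} and an \emph{offset}. The key stays invisible until a binary search has found the offset. That search cannot begin until the key of the previous stage is known.

\para{Construction.}
Assume $n\ge2$ and $L\ge n\log_2(16nL)$. Put
\[
k=\lfloor n/2\rfloor,\qquad q=\lfloor L/2\rfloor,\qquad T=kL,\qquad \delta=4\eps,\qquad s_j=(32T)^{1-j}.
\]
Since $32T\le16nL$ and $\log_2(16nL)\ge7$, we have $\log_2(1/s_k)\le L/2-7$. Hence
\begin{equation}\label{eq:size}
s_j\ge2^{q+7}\eps\qquad(1\le j\le k).
\end{equation}

Stage $j$ has two coordinates $u_j$ and $v_j$, an offset $r_j\in[0,s_j/4]$, and a key $\kappa_j\in[s_j/2,3s_j/4]$. If $n$ is odd, the remaining component of $F$ is constant. For an input $x$, let $a_j$ and $b_j$ be the points of $[0,s_j]$ closest to $x_{u_j}$ and $x_{v_j}$. Put $e_1=0$, and $e_j=|a_{j-1}-\kappa_{j-1}|$ for $j>1$.

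Omitting the index $j$, define the targets
\[
A=\operatorname{median}(b+r-\delta,\ \kappa,\ b+r+\delta),\qquad B=a-r,
\]
and for $z\in[0,s]$ the interval
\[
J(z)=\bigl[\max\{0,\ z-\delta,\ \min(z,e-s)\},\ \ \min\{s,\ z+\delta,\ \max(z,2s-e)\}\bigr],
\]
which contains $z$. Let $F_u(x)$ be the point of $J(a)$ closest to $A$, and let $F_v(x)$ be the point of $J(b)$ closest to $B$.

Each component is built from $1$-Lipschitz functions by minima and maxima. It depends only on the coordinates $u_j$, $v_j$ and $u_{j-1}$. So $F$ is nonexpansive with branching $3$.

\begin{lemma}\label{lem:hide}
The following hold in each stage.
\begin{enumerate}
\item If $e\ge2s$, then $(F_u(x),F_v(x))=(a,b)$.
\item If $|b+r-a|\ge2\delta$, then $(F_u(x),F_v(x))$ depends on $r$ and $\kappa$ only through the sign of $b+r-a$.
\end{enumerate}
\end{lemma}
\begin{proof}
In the first case $J(z)=\{z\}$. In the second, suppose $b+r-a\ge2\delta$. Then $A\ge a+\delta$ and $B\le b-\delta$. So $F_u(x)$ is the upper end of $J(a)$ and $F_v(x)$ is the lower end of $J(b)$. These intervals do not involve the stage's own $r$ or $\kappa$. The other sign is symmetric.
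\end{proof}

\begin{lemma}\label{lem:keys}
If $x$ is an $\eps$-fixed point, then $|a_j-\kappa_j|\le\eps$ for all $j$.
\end{lemma}
\begin{proof}
We use induction on $j$, so we may assume $e\le\eps\le s$. Then $J(z)=[z-\delta,z+\delta]\cap[0,s]$. Since $F_u(x)$ and $F_v(x)$ lie in $[0,s]$, they are within $\eps$ of $a$ and $b$ respectively. As $\eps<\delta$, the limits $z\pm\delta$ are not reached. Hence $a$ and $b$ are within $\eps$ of the points of $[0,s]$ closest to $A$ and $B$. The statement about $b$ gives
\[
|b+r-\max(a,r)|\le\eps .
\]
If $\kappa>b+r+\delta$, then $A=b+r+\delta$ lies in $[0,s]$ and is at least $a+3\eps$, a contradiction.

If $\kappa<b+r-\delta$, then $A=b+r-\delta$ satisfies $s/2<A\le\max(a,r)-3\eps$. Since $r\le s/4$, the maximum is $a$. So $A$ lies in $[0,s]$ and is at most $a-3\eps$, again a contradiction.

Therefore $A=\kappa$, and $|a-\kappa|\le\eps$.
\end{proof}

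\begin{theorem}\label{thm:lower}
Let $n\ge2$ and $L\ge n\log_2(16nL)$. Every deterministic algorithm that finds a $2^{-L}$-fixed point of every nonexpansive map on $[0,1]^n$ with branching $3$ needs at least $\lfloor n/2\rfloor\lfloor L/2\rfloor$ one-step operations in the worst case.
\end{theorem}
\begin{proof}
An adversary answers the first $kq\le T$ queries in $k$ phases of $q$ queries each. In phase $j$, the offsets and keys of the stages before $j$ have been fixed, and these stages are answered truthfully.

\emph{Stage $j$.} The adversary keeps a set of candidates for $r_j$. At the start of the phase these are the multiples of $4\delta$ in $[0,s_j/4]$, and by \eqref{eq:size} there are at least $2^{q+1}$ of them. For any query, at most one candidate has $|b_j+r_j-a_j|<2\delta$. The adversary discards it, keeps the larger of the two sign classes, and answers by Lemma~\ref{lem:hide}(2). A set of $c$ candidates shrinks to at least $(c-1)/2$, so some candidate survives the phase.

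\emph{Later stages.} Each stage $i>j$ is answered by $(a_i,b_i)$. By Lemma~\ref{lem:hide}(1) this is correct provided that $|a_{i-1}-\kappa_{i-1}|\ge2s_i$. So each query forbids an interval of length $4s_i=s_{i-1}/(8T)$ for the key $\kappa_{i-1}$, which is not yet fixed. The range of a key $\kappa_i$ has length $s_i/4$. After at most $T$ queries, its allowed values still have measure at least $s_i/8$, which exceeds $2\eps$ by \eqref{eq:size}.

At the end of phase $j$, the adversary fixes a surviving offset $r_j$ and an allowed key $\kappa_j$. At every moment, any choice of surviving offsets and allowed keys gives a map consistent with all answers.

Suppose the algorithm stops after fewer than $kq$ queries. Then some key is not yet fixed, and two of its allowed values differ by more than $2\eps$. By Lemma~\ref{lem:keys}, the output is wrong for one of them.
\end{proof}

In this range of $L$, Theorem~\ref{thm:main} is therefore optimal up to a constant factor for every fixed $\Delta\ge3$.

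\section{Set-Based Algorithm with Linearly Many One-Step Operations}\label{sec:set}

In this section $V$ may be infinite. \emph{Bisimilarity} is the coarsest equivalence that respects owners and priorities and for which $\Pre(C)$ is a union of classes for each class $C$. We assume it has finitely many classes and let $n$ be their number, so $n\le|V|$. The \emph{quotient game} has the classes as vertices, and an edge $(C,C')$ when $C\subseteq\Pre(C')$. Let $m\ge n$ be its number of edges. Every set that a set-based algorithm can construct is a union of classes.

\para{Key Idea.}
A partition into at most $n$ blocks fits into $\lceil\log_2n\rceil$ sets, one for each bit of the block labels. With this encoding we compute the quotient game by partition refinement and then solve it explicitly.

\begin{datastructure}
A partition with blocks labelled $0,\dots,k-1$ is stored as $\lceil\log_2k\rceil$ sets. The $j$th set is the union of the blocks whose label has bit $j$ equal to one. A new set is added when the labels need another bit.
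\begin{itemize}
\item Extracting a block, and splitting a block by a given set, take $O(\log n)$ basic operations.
\item The operation $\mathit{list}(Z)$ reports the labels of the blocks that meet $Z$. It searches the label prefixes depth-first, keeps the part of $Z$ that matches the current prefix, and backtracks when that part is empty. It uses $O(\log n)$ sets, and $O(\log n)$ basic operations before each report and before it ends.
\end{itemize}
\end{datastructure}

\begin{algorithm}[ht]
\caption{Set-Based Quotient Algorithm}\label{alg:set}
$Q\gets$ the partition of $V$ by owner and priority; $X\gets\{V\}$\;
\While{some block $S$ of $X$ contains at least two blocks of $Q$}{
 choose a block $B\subset S$ of $Q$; $P_1\gets\Pre(B)$; $P_2\gets\Pre(S\setminus B)$\;
 replace $S$ in $X$ by $B$ and $S\setminus B$\;
 run $\mathit{list}(P_1)$ and $\mathit{list}(P_2)$ on $Q$ alternately until one ends, with output $\Lambda$\;
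 split each block in $\Lambda$ by $P_1$, and the resulting parts by $P_2$\;
}
for each block $C$ of $Q$, obtain the edges into $C$ from $\mathit{list}(\Pre(C))$\;
solve the resulting explicit game\;
\Return for each player the union of the blocks won by that player
\end{algorithm}

The RAM records the owner and priority of each block of $Q$, and the block of $X$ that contains it.

\subsection{Correctness}

\begin{invariant}\label{inv:stable}
The partition $Q$ refines $X$. For each block $S$ of $X$, every block of $Q$ is contained in $\Pre(S)$ or disjoint from it.
\end{invariant}

\begin{proposition}\label{prop:setcorrect}
Invariant~\ref{inv:stable} holds, and Algorithm~\ref{alg:set} returns the winning sets.
\end{proposition}
\begin{proof}
The invariant holds initially because $\Pre(V)=V$. Splitting blocks of $Q$ preserves it for the old blocks of $X$, so we only need to check $B$ and $S\setminus B$. The blocks in $\Lambda$ are split by $P_1$ and $P_2$. Any other block $C$ misses one of these sets, say $P_1$. Then $C\cap P_2=C\cap\Pre(S)$, which is $C$ or empty.

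Every block is a union of classes, and each iteration adds a block to $X$. So the loop ends after at most $n-1$ iterations, with $X=Q$. By the invariant, the blocks of $Q$ then satisfy the conditions in the definition of bisimilarity. Hence they are exactly the classes, and the explicit game is the quotient game.

Let $\sigma$ be a memoryless winning strategy in the quotient. From a vertex in a class $C$ that the player owns, let the player move to any successor in $\sigma(C)$. One exists because $C\subseteq\Pre(\sigma(C))$. Every resulting play projects to a play consistent with $\sigma$ that has the same priorities. So each vertex has the same winner as its class.
\end{proof}

\subsection{Symbolic Resources}

\begin{proposition}\label{prop:setcost}
Algorithm~\ref{alg:set} uses at most $3n-2$ one-step operations, $O(d+m\log^2n)$ basic operations and $O(\log n)$ sets.
\end{proposition}
\begin{proof}
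The loop uses at most $2(n-1)$ one-step operations, and finding the edges uses $n$ more. The algorithm stores two partitions and the state of two searches, which is $O(\log n)$ sets. Outside the loop it needs $O(d+m\log n)$ basic operations.

For a union of classes $Z$, let $\mathit{in}(Z)$ be the number of quotient edges that end in $Z$. At most $\mathit{in}(Z)$ blocks meet $\Pre(Z)$. So an iteration costs
\[
O\bigl((1+\min\{\mathit{in}(B),\mathit{in}(S\setminus B)\})\log n\bigr)
\]
basic operations. Charge the minimum to the edges that end in the part attaining it. Whenever an edge is charged, the value $\mathit{in}(\cdot)$ of the block of $X$ containing its target at least halves. Thus each edge is charged at most $\log_2m=O(\log n)$ times.
\end{proof}

\begin{proposition}\label{prop:setlower}
For each $n\ge3$ there is a parity game with $n$ vertices and two priorities on which every set-based algorithm needs $n-2$ one-step operations to construct the winning set of $\E$.
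\end{proposition}
\begin{proof}
Take a path $a_{n-2}\to\dots\to a_1\to a_0$, a self-loop at $a_0$, and a further vertex $b$ with a self-loop. Player $\E$ owns all vertices. The vertex $a_0$ has priority $0$, and all others have priority $1$.

By induction on $t$, every set constructed with $t$ one-step operations contains all or none of $\{b\}\cup\{a_i\mid i>t\}$. Indeed, this is true of the input sets for $t=0$, basic operations preserve it, and $\Pre$ increases $t$ by at most one. The winning set of $\E$ contains $a_{n-2}$ but not $b$, so $t\ge n-2$.
\end{proof}

Propositions~\ref{prop:setcorrect}--\ref{prop:setlower} and Fact~\ref{fact:parity} give the following.

\begin{theorem}\label{thm:set}
A parity game with $d$ priorities whose quotient has $n$ vertices and $m$ edges can be solved by a deterministic set-based algorithm with $3n-2$ one-step operations, $O(d+m\log^2n)$ basic operations, $O(\log n)$ symbolic space, and time polynomial in $n$ and $d$. The number of one-step operations is optimal up to a constant factor.
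\end{theorem}

\begin{remark}
Algorithm~\ref{alg:set} keeps the quotient in ordinary memory, which the model permits. Theorem~\ref{thm:set} therefore also limits what the model can express. A superlinear lower bound on one-step operations must either allow fewer sets than the $O(\log n)$ used here or restrict another resource.
\end{remark}

\section{Conclusion}

We obtained polynomial-time algorithms with an optimal number of one-step operations for value-based systems of bounded branching at high accuracy, and for set-based parity games. Three questions remain. The first is whether Theorem~\ref{thm:main} extends to maps of unbounded branching; our count of iterations is valid for every $\Delta$, but we can evaluate the surrogate in polynomial time only for fixed $\Delta$. The second is whether the factor $n^2$ in Theorem~\ref{thm:turn} can be reduced to $n$. The third, and most important, is whether parity games can be solved in time of small polynomial degree.

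\begin{thebibliography}{99}

\bibitem{Bahar97} R.~I. Bahar, E.~A. Frohm, C.~M. Gaona, G.~D. Hachtel, E.~Macii, A.~Pardo and F.~Somenzi. Algebraic decision diagrams and their applications. \emph{Formal Methods in System Design} 10, 1997.

\bibitem{Barvinok94} A.~I. Barvinok. A polynomial time algorithm for counting integral points in polyhedra when the dimension is fixed. \emph{Mathematics of Operations Research} 19(4), 1994.

\bibitem{Calude17} C.~S. Calude, S.~Jain, B.~Khoussainov, W.~Li and F.~Stephan. Deciding parity games in quasipolynomial time. \emph{STOC}, 2017.

\bibitem{CDHL18} K.~Chatterjee, W.~Dvo\v{r}\'ak, M.~Henzinger and V.~Loitzenbauer. Lower bounds for symbolic computation on graphs: strongly connected components, liveness, safety, and diameter. \emph{SODA}, 2018.

\bibitem{CDHS} K.~Chatterjee, W.~Dvo\v{r}\'ak, M.~Henzinger and A.~Svozil. Quasipolynomial set-based symbolic algorithms for parity games. arXiv:1909.04983, 2019.

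\bibitem{CLY24} X.~Chen, Y.~Li and M.~Yannakakis. Computing a fixed point of contraction maps in polynomial queries. \emph{STOC}, 2024.

\bibitem{Clarkson95} K.~L. Clarkson. Las Vegas algorithms for linear and integer programming when the dimension is small. \emph{Journal of the ACM} 42(2), 1995.

\bibitem{Comin26} C.~Comin. Explicit strongly polynomial bounds for mean-payoff and parity games. arXiv:2612.09645, 2026.

\bibitem{EJ91} E.~A. Emerson and C.~S. Jutla. Tree automata, mu-calculus and determinacy. \emph{FOCS}, 1991.

\bibitem{Fearnley26} J.~Fearnley. How OpenAI solved the $L_\infty$-norm contraction problem in polynomial time. arXiv:2612.02217, 2026.

\bibitem{FH26} A.~Feodorov and S.~Haslebacher. Faster approximate fixed points of $\ell_\infty$-contractions. arXiv:2604.01006, 2026.

\bibitem{HMR05} T.~A. Henzinger, R.~Majumdar and J.-F. Raskin. A classification of symbolic transition systems. \emph{ACM Transactions on Computational Logic} 6(1), 2005.

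\bibitem{JC26} S.~Jha and P.~Chalasani. Polynomially many queries suffice for black-box nested fixpoint evaluation. arXiv:2612.42286, 2026.

\bibitem{JMT} M.~Jurdzi\'nski, R.~Morvan and K.~S. Thejaswini. Universal algorithms for parity games and nested fixpoints. arXiv:2001.04333.

\bibitem{LW94} N.~Littlestone and M.~K. Warmuth. The weighted majority algorithm. \emph{Information and Computation} 108(2), 1994.

\bibitem{OpenAI26} OpenAI. Manuscript on a strongly polynomial algorithm for linear programming, 2026. Its price search is presented in~\cite{Fearnley26,Comin26}.

\bibitem{PT87} R.~Paige and R.~E. Tarjan. Three partition refinement algorithms. \emph{SIAM Journal on Computing} 16(6), 1987.

\bibitem{Shapley53} L.~S. Shapley. Stochastic games. \emph{Proceedings of the National Academy of Sciences} 39(10), 1953.

\bibitem{SF26} A.~Soleymani and G.~Farina. A quasipolynomial algorithm for $\ell_\infty$ contractions. arXiv:2610.30122, 2026.

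\end{thebibliography}
\end{document}
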